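# The Maximal Hierarchy of Chaotic Maps with an Invariant Measure and its Enlargements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafarizadeh and Behnia found a hierarchy of interval maps, closed under composition, whose invariant measures lie in one explicit one-parameter family. We determine how far it can be enlarged. If the added analytic full-branch map comes from a finite Blaschke product, the family of measures is unchanged. For any other such map, the first $r$ moments of the invariant measures fill an open subset of $\mathbb R^r$, for every $r$. On the circle, where rotations are allowed, one $C^3$ covering that is not a Blaschke product makes the invariant densities uniformly dense among all continuous probability densities. We also give a necessary and sufficient condition for direct bifurcation from a fixed point to chaos throughout a hierarchy.

## 1 Introduction

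The statistics of a chaotic one-dimensional map are described by a fixed point of its Frobenius–Perron (FP) operator. For smooth expanding maps this fixed point exists and is unique [2], but it is rarely known exactly [3]. Knowing it for two maps usually says nothing about their composition. The hierarchy of Jafarizadeh and Behnia [1] is an exception. All its chaotic members have invariant measures in one family $\mu_\beta$, their Kolmogorov–Sinai (KS) entropy is explicit, and they reach chaos without period doubling.

These properties are known to extend to finite Blaschke products. The invariant measure is due to Letac [4] and Aaronson [5], and the entropy to Martin [6]. See also [7] for the bifurcation, [8] for the interval, and [9] for the reduction of the FP equation to finitely many parameters. The closest converse is Letac's theorem [4]: a map that sends every Cauchy law to a Cauchy law is, up to sign, the boundary value of an inner function. That theorem fixes the family of measures in advance. It leaves open whether a larger hierarchy could be solved by a larger family, for instance by mixtures of Cauchy laws.

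Here we show that no such hierarchy exists, with any finite number of parameters. The maps of Blaschke type form the unique maximal enlargement of [1] among analytic full-branch maps (Theorem 1). On the circle, any step beyond them produces approximately every density (Theorem 2). The direct bifurcation holds in a strictly larger class, which we identify (Proposition 1). Alternatives of a similar shape are known for groups of homeomorphisms and diffeomorphisms [10, 11], but our maps cannot be inverted. We borrow the cone of velocities from control theory, and the use of maps close to the identity from Loewner [12].

Section 2 defines the hierarchies and treats their bifurcations. Section 3 proves the two theorems on the invariant measure, and Section 4 deals with the KS-entropy. A short conclusion and three appendices follow.

## 2 Hierarchies of chaotic maps and their compositions

The hierarchy of [1] is generated by the maps

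$$\Phi_N(x,\alpha)=S_\alpha\big(T_N(\sqrt x)^2\big),\qquad S_\alpha(x)=\frac{\alpha^2x}{1+(\alpha^2-1)x},\qquad \alpha>0, \tag{2.1}$$

where $T_N$ is the Chebyshev polynomial. We lift them to the unit circle by putting

$$x=\cos^2\frac\theta2,\qquad z=e^{i\theta},\qquad y=\frac{1+z}{1-z}. \tag{2.2}$$

Then $\Phi_N(\cdot,1)$ becomes $z^N$, the map $S_\alpha$ becomes $y\mapsto\alpha y$, and $\Phi_2(\cdot,\alpha)$ becomes $y\mapsto\frac\alpha2(y+1/y)$.

By a *covering* we mean an orientation-preserving local diffeomorphism of the circle, of any degree. It is *expanding* if some iterate has $|G'|>1$ everywhere.

A real-analytic map $f$ of $[0,1]$ is *admissible* if its critical points are interior and non-degenerate, and it sends them and the end points into $\{0,1\}$. Examples are the maps (2.1) and $\sin\pi x$. An admissible map lifts to an analytic covering that commutes with $z\mapsto\bar z$, which we denote by the same letter. It is *of Blaschke type* if the lift is a finite Blaschke product. In the variable $y$ these lifts are

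$$B(y)=a_\infty y+\frac{a_0}{y}+\sum_j\frac{a_jy}{y^2+\tau_j^2},\qquad a_\infty,\ a_0,\ a_j\ge0. \tag{2.3}$$

In degree $d$ they have $d$ parameters, while the compositions of [1] have at most $\log_2d$.

We now add one map $f$ to the hierarchy.

- For admissible $f$, let $\mathcal H_I(f)$ be the set of all compositions of $f$, $\Phi_2(\cdot,1)$ and the maps $S_\alpha$.
- For a $C^3$ covering $f$, let $\mathcal H(f)$ be the set of all compositions of $f$, $z^2$ and the Möbius maps of the disc.

The set $\mathcal H(f)$ contains every Blaschke product of degree two, since each has the form $M_1\circ z^2\circ M_2$. Only $N=2$ is used in these definitions, so our negative results hold all the more when the other maps (2.1) are included.

The bifurcations are governed by the quotient

$$\Delta_f(z,w)=\frac{|f(z)-f(w)|^2}{|f'(z)|\,|f'(w)|\,|z-w|^2},\qquad z\ne w. \tag{2.4}$$

The inequality $\Delta_f\le1$ is the two-point case of Loewner's condition for monotone matrix functions [13].

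**Proposition 1.** *Let $f$ be a $C^3$ covering of degree at least two.*

*If $\Delta_f<1$ for all $z\neq w$, then every $G\in\mathcal H(f)$ of degree at least two has at most one non-repelling periodic point, and it is a fixed point. If there is no such point, $G$ is expanding. If its multiplier is less than one, it attracts almost every orbit.*

*If $\Delta_f\geq1$ for some pair, then $M\circ f$ has a non-repelling 2-cycle for some Möbius map $M$.*

To prove this, note that $\Delta_{F\circ G}(z,w)=\Delta_F(G(z),G(w))\,\Delta_G(z,w)$, where the product is read as zero if $G(z)=G(w)$. Also $\Delta_M=1$ and $\Delta_{z^2}=|z+w|^2/4<1$. So in the first case $\Delta<1$ for $G$ and all its iterates. If an iterate fixes two different points, the product of their multipliers is $1/\Delta>1$. Hence at most one periodic point is non-repelling, and it must be fixed.

We now use Mañé's theorem [14]. For a $C^2$ covering of degree at least two, a compact invariant set whose periodic points are all repelling is uniformly expanding, and it is the circle or has measure zero. Applied to the circle, or to the complement of the basin, this gives the remaining claims of the first case.

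In the second case, choose $M$ with $M(f(z))=w$ and $M(f(w))=z$. This 2-cycle has multiplier $1/\Delta_f(z,w)\le1$. ∎

As an example, take

$$f_\varepsilon(\theta)=2\theta+\varepsilon\sin\theta. \tag{2.5}$$

Its quotient (2.4) is analytic, symmetric and equal to $1$ on the diagonal. So $(1-\Delta)/|z-w|^2$ is continuous in $(z,w,\varepsilon)$, and it equals $1/4$ at $\varepsilon=0$. The condition $\Delta<1$ therefore holds for small $\varepsilon$. For $\varepsilon\ne0$ the map $f_\varepsilon(z)=z^2e^{\varepsilon(z-1/z)/2}$ is not a Blaschke product.

## 3 Invariant measure

Let $dm=d\theta/2\pi$. The FP-operator of a covering $G$ is

$$\mathcal L_G\rho(w)=\sum_{G(z)=w}\frac{\rho(z)}{|G'(z)|}. \tag{3.1}$$

It does not increase the $L^1$ norm. An expanding $C^2$ covering has a unique invariant probability density $\rho_G$ [2]. The *moments* of a density are $m_k=\int z^k\rho\,dm$. For an even density, which is the lift of a measure $\mu$ on $[0,1]$, they equal $\int T_k(2x-1)\,d\mu$.

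We first recall the solvable case [4, 5]. Let $P_a$ be the Poisson kernel at a point $a$ of the disc. For a Blaschke product $B$, the moments of $\mathcal L_BP_a$ are $B(a)^k$, so

$$\mathcal L_BP_a=P_{B(a)}. \tag{3.2}$$

By the Denjoy–Wolff theorem an expanding $B$ has a fixed point $a$ in the disc, and then $\rho_B=P_a$. For the maps (2.3) this gives the measure of [1]:

$$d\mu_\beta=\frac1\pi\frac{\sqrt\beta\,dx}{\sqrt{x(1-x)}\,\big(\beta+(1-\beta)x\big)},\qquad B(\sqrt\beta)=\sqrt\beta. \tag{3.3}$$

Thus $m_k=m_1^k$ throughout the hierarchy when $f$ is of Blaschke type. We prove below that in every other case no relation survives.

**Theorem 1.** *Let $f$ be admissible and not of Blaschke type. For every $r\geq1$, the moment vectors $(m_1,\dots,m_r)$ of the invariant measures of the expanding members of $\mathcal H_I(f)$ contain a non-empty open subset of $\mathbb R^r$.*

**Theorem 2.** *Let $f$ be a $C^3$ covering that is not a Blaschke product. Every continuous probability density on the circle is a uniform limit of invariant densities of expanding members of $\mathcal H(f)$.*

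A family that depends smoothly on $k$ parameters cannot cover an open subset of $\mathbb R^{k+1}$. So a hierarchy of admissible maps that contains $\Phi_2(\cdot,1)$ and all $S_\alpha$ has its invariant measures in a smooth finite-parameter family if and only if all its maps are of Blaschke type.

Both proofs work with the densities $\mathcal L_G1$, for the following reason. Put $G_N(z)=G(z^N)$, with $N$ a power of two. For large $N$ the map $G_N$ is expanding, and

$$e^{-C/N}\le\mathcal L_{z^N}\rho_{G_N}\le e^{C/N},\qquad e^{-C/N}\le\frac{\rho_{G_N}}{\mathcal L_G1}\le e^{C/N}. \tag{3.4}$$

This holds uniformly on $C^2$-compact families of coverings, and $\rho_{G_N}$ depends continuously on $G$ (see Appendix A).

**Proof of Theorem 1.** For an even analytic probability density $\rho$, write $\ell(\phi)=\int\phi\rho\,dm$. The moments decay exponentially, so $\ell$ extends continuously to all functions holomorphic in the disc.

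The *rank* of $\rho$ is the rank of the Hankel matrix $(m_{j+k})_{j,k\ge0}$. We use Kronecker's theorem [15]. A Hankel matrix has finite rank $n$ exactly when $\sum_k m_kw^{-k-1}$ is rational with $n$ poles, counted with multiplicity. In that case its leading minor of order $n$ is non-zero.

We also need maps close to the identity. For each $n$, Appendix B gives Blaschke products $G_{\delta,\kappa}\in\mathcal H_I(f)$, with $\delta>0$ and $\kappa$ in an open subset of $\mathbb R^n$, such that

$$G_{\delta,\kappa}(y)=y+\sum_{k=1}^n\delta^k\kappa_k\,y^{1-2k}+O(\delta^{n+1}). \tag{3.5}$$

The expansion is locally uniform in $\operatorname{Re}y>0$, and it extends holomorphically to nearby complex $\kappa$. Hence $\delta^{-k}\,\partial G_{\delta,\kappa}/\partial\kappa_k\to y^{1-2k}$ as $\delta\to0$.

*Step 1: the ranks of the densities $\mathcal L_G1$, $G\in\mathcal H_I(f)$, are unbounded.* Suppose not, and let $\rho$ be one of largest rank $n$. Partial fractions give

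$$\ell(\phi)=\sum_j\sum_{i<n_j}c_{ji}\,\phi^{(i)}(z_j),\qquad |z_j|<1,\quad c_{j,n_j-1}\ne0,\quad\sum_jn_j=n. \tag{3.6}$$

Let $H_k$ be holomorphic on the closed disc, with real Taylor coefficients and with $\operatorname{Re}H_k(z)=\operatorname{Re}f(z)^k$ on the circle. In particular $H_0=1$. For every even density $\rho'$, the $k$-th moment of $\mathcal L_f\rho'$ is $\int H_k\rho'\,dm$.

For real $p$, the kernel $P_p$ equals $\mathcal L_{S_\alpha}1$ for some $\alpha$, and $\mathcal L_fP_p$ has the moments $H_k(p)$. So the Hankel matrix of $H_k(p)$ has rank at most $n$ for real $p$, and hence for all $p$ in the disc. Take a small disc $U$ on which this rank is maximal. By Cramer's rule,

$$R(p,w)=\sum_{k\geq0}H_k(p)\,w^{-k-1}$$

is rational in $w$, with coefficients holomorphic in $p\in U$. After shrinking $U$, its poles $g_i(p)$ are distinct and holomorphic, have constant orders $d_i$, and have non-vanishing leading coefficients $b_i(p)$.

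Some $g_i$ is non-constant. Otherwise $\sum q_kH_k\equiv0$ for a non-zero polynomial $q=\sum q_kw^k$, which we may take real. Then $\operatorname{Re}q(f(z))=0$ on the circle, which forces $q=0$.

For a Blaschke product $G\in\mathcal H_I(f)$, the moments of $\mathcal L_f\mathcal L_G\rho$ are $\ell(H_k\circ G)$. By (3.6) they are holomorphic functions of the jets $\big(G^{(i)}(z_j)\big)_{i<n_j}$. Their Hankel minors of order $n+1$ vanish for $G=G_{\delta,\kappa}$ with $\kappa$ real, and so also for nearby complex $\kappa$.

The function $y^{-2}$ is univalent in the right half-plane. By Hermite interpolation, the jets of $y^{-1},y^{-3},\dots,y^{1-2n}$ at the points $y(z_j)$ are therefore linearly independent. By (3.5), for small $\delta$ the jets of $G_{\delta,\kappa}$ cover an open set as $\kappa$ varies over complex values. So the minors vanish for all jets with values in the disc. In particular, for arbitrary jets with $p_j=G(z_j)\in U$, the rational function

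$$w\longmapsto\ell\big(R(G(\cdot),w)\big)$$

has at most $n$ poles.

We count these poles for generic jets.

- A non-constant $g_i$ gives a pole of order exactly $d_i+n_j-1$ at each point $g_i(p_j)$. Indeed, generically $g_i'(p_j)G'(z_j)\ne0$, and these points differ from each other and from all other poles.
- A constant $g_i$ gives a pole of order $d_i$. Its leading coefficient $\ell(b_i\circ G)$ is generically non-zero, because it equals $b_i(p)$ for the constant jet $G\equiv p$.

One non-constant $g_i$ already contributes at least $\sum_jn_j=n$ poles. Hence $R$ has only one pole $g$, and it is simple. Since $H_0=1$, we get $H_k=g^k$, and so $H_2=H_1^2$ on the whole disc.

Apply the identity $\operatorname{Re}\xi^2=2(\operatorname{Re}\xi)^2-|\xi|^2$ to $\xi=H_1(z)$ and to $\xi=f(z)$. It gives $|H_1|=1$ on the circle. So $H_1$ is a Blaschke product with $\operatorname{Re}H_1=\operatorname{Re}f$, and $f$ is of Blaschke type. This is a contradiction.

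*Step 2: high rank gives an open set of moments.* Take $\rho=\mathcal L_{G_0}1$ of rank at least $r$, possibly infinite. Let $m_j(\kappa)$ be the moments of $\mathcal L_{G_{\delta,\kappa}}\rho$. By (3.5),

$$\delta^{-k}\frac{\partial m_j}{\partial\kappa_k}\longrightarrow\ell\Big(jz^{j-1}\frac{dz}{dy}\,y^{1-2k}\Big),\qquad 1\le j\le r,\quad 1\le k\le n.$$

Suppose that this real matrix has rank less than $r$ for every $n$. Then some non-zero polynomial $q$ of degree less than $r$ satisfies $\ell\big(q\,\frac{dz}{dy}\,y^{1-2k}\big)=0$ for all $k\ge1$. By Runge's theorem, polynomials in $y^{-2}$ are dense among the functions holomorphic in the half-plane. So $\ell(q\phi)=0$ for all holomorphic $\phi$, and the rank of $\rho$ is less than $r$. This is false.

Hence, for suitable $n$ and $\delta$, the map $\kappa\mapsto(m_1,\dots,m_r)$ is a diffeomorphism onto its image on some closed $r$-dimensional ball of parameters. By (3.4), it is the uniform limit of the continuous maps given by the moments of the invariant densities of $G_{\delta,\kappa}\circ G_0\circ z^N$. The Brouwer degree is stable under uniform perturbation, so for large $N$ these moments also cover an open set. ∎

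**Proof of Theorem 2.** Identify the circle with $\mathbb R\cup\{\infty\}$ by $z=c(u)=(1+iu)/(1-iu)$. Call $F\in\mathcal H(f)$ *normalized* if $F(u)=u+O(1/u)$ at infinity. Since $F$ is $C^3$, we then have $F'(u)=1+O(u^{-2})$. Normalized maps are closed under composition and under conjugation by increasing affine maps. The image of $du$ under $F$ has the density

$$\psi_F(v)=\sum_{F(u)=v}\frac1{F'(u)}. \tag{3.7}$$

This function is continuous and equals $1+O(v^{-2})$. The set $F^{-1}[-V,V]$ has length $2V+O(1/V)$, so $\int(\psi_F-1)\,dv=0$.

*Step 1: the values $\psi_F(v)$ are unbounded as $F$ and $v$ vary.* Any point $\zeta$ can be moved to infinity by a Möbius map $M_2^{-1}$, and $F=M_1\circ f\circ M_2$ can then be normalized by the choice of $M_1$. Suppose that $\psi_F\equiv1$ for all these maps. The measure $du$ corresponds to a multiple of $|z-\zeta|^{-2}dm$, so

$$\sum_{f(z)=w}\frac1{|f'(z)|\,|z-\zeta|^2}=\frac{|f'(\zeta)|}{|w-f(\zeta)|^2},\qquad w\ne f(\zeta). \tag{3.8}$$

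The constant on the right is found by letting $w\to f(\zeta)$.

Now fix $w$ and vary $\zeta$. Use real coordinates in which $w$ and one of its preimages are at infinity, and let $u_j$ be the other preimages. Then (3.8) reads

$$F'(u)=p_0+\sum_j\frac{p_j}{(u-u_j)^2},\qquad p_0,\ p_j>0.$$

Because $f$ is $C^2$, the function $F(u)+p_j/(u-u_j)$ has a limit at $u_j$. So the constant of integration is the same on all intervals, and $F(u)=p_0u+\text{const}-\sum_j p_j/(u-u_j)$. This makes $f$ a Blaschke product, contrary to our assumption.

Thus some normalized $F$ has $\psi_F\not\equiv1$, and therefore $\psi_F(v)>1$ at some $v$. Given any normalized $G$ and any $v_0$, put $F^\varepsilon(u)=v_0+\varepsilon F((u-v_0)/\varepsilon)$. As $\varepsilon\to0$,

$$\psi_{F^\varepsilon\circ G}(v_0+\varepsilon v)=\sum_{F(u)=v}\frac{\psi_G(v_0+\varepsilon u)}{F'(u)}\longrightarrow\psi_G(v_0)\,\psi_F(v).$$

Repeating this gives arbitrarily large values.

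*Step 2: a small change of the density.* Fix $\zeta$ on the circle and use the coordinate $z=\zeta c(u)$. For normalized $F$ and small $s>0$, put $F_s(u)=sF(u/s)$ and

$$b_s(z)=-\zeta\,c(u)\,c(u/s)=z\,\frac{a\zeta-z}{\zeta-az},\qquad a=\frac{1-s}{1+s}. \tag{3.9}$$

The map $F_s$ distorts the density near $\zeta$, and the Blaschke product $b_s$ spreads this distortion over the circle. Let $\chi_F\,dm$ be the image of $(\psi_F-1)\,dv$ under $v\mapsto-c(v)$. Appendix C shows that, for every real trigonometric polynomial $\rho$,

$$\mathcal L_{b_s\circ F_s}\rho(w)=\rho(w)+s\,A_\zeta\rho(w)+\frac s\pi\,\rho(\zeta)\,\chi_F(\bar\zeta w)+o(s)\quad\text{in }L^1. \tag{3.10}$$

Here $A_\zeta\rho$ is a trigonometric polynomial that is continuous in $\zeta$ and does not depend on $F$.

For each $k\ge1$, the Fourier coefficient $\hat\chi_F(k)=\int\bar w^k\chi_F\,dm$ is unbounded as $F$ varies. To see this, put $\eta_k(v)=\operatorname{Re}(-c(v))^k-1$. This function is $O(v^{-2})$, non-positive and not identically zero, and

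$$\operatorname{Re}\hat\chi_F(k)=\int\eta_k\,(\psi_F-1)\,dv.$$

An affine conjugation of $F$ replaces $\psi_F(v)$ by $\psi_F(v_0+v/L)$. As $L\to\infty$, the integral then tends to $(\psi_F(v_0)-1)\int\eta_k\,dv$. This is unbounded by Step 1.

*Step 3: every direction is available.* Let $\rho$ be a positive trigonometric polynomial. Call $\sigma\in L^1$ a *velocity* at $\rho$ if there are maps $K_s\in\mathcal H(f)$ such that $\mathcal L_{K_s}$ tends strongly to the identity on $L^1$ and

$$\mathcal L_{K_s}\rho=\rho+s\sigma+o(s).$$

Rescaling $s$ multiplies a velocity by a positive number. Composing two families adds their velocities, by the strong convergence. So the closure $\mathcal C$ of the set of velocities is a convex cone.

Formula (3.10) implies strong convergence, since trigonometric polynomials are dense and the operators are contractions. It therefore gives a velocity for every $\zeta$ and $F$. Integrate these velocities over $\zeta$ with the non-negative weight $\pi\big(1+\operatorname{Re}(\omega\zeta^k)\big)/\rho(\zeta)$, where $|\omega|=1$. Since $\chi_F$ has mean zero, we obtain

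$$E+\operatorname{Re}\big(\omega\,\hat\chi_F(k)\,w^k\big)\in\mathcal C,\qquad\|E\|_1\le\frac{2\pi\max_\zeta\|A_\zeta\rho\|_1}{\min\rho}. \tag{3.11}$$

The bound on $E$ does not depend on $F$. Divide by $|\hat\chi_F(k)|$, let this number tend to infinity, and choose $\omega$ to give any desired phase. It follows that $\mathcal C$ contains every real trigonometric polynomial of mean zero.

*Step 4: approximation in $L^1$.* Let $\nu$ be a positive trigonometric polynomial of mean one, and put $\rho_t=1+t(\nu-1)$ for $0\le t\le1$. Let $d(t)$ be the $L^1$ distance from $\rho_t$ to the set $\{\mathcal L_G1:G\in\mathcal H(f)\}$. The function $d$ is continuous and $d(0)=0$. Since FP-operators are contractions,

$$d(t+s)\le d(t)+\|\rho_{t+s}-\mathcal L_K\rho_t\|_1\qquad\text{for every }K\in\mathcal H(f).$$

By Step 3, $\nu-1$ is a limit of velocities at $\rho_t$. So the upper right derivative of $d$ is nowhere positive, and $d(1)=0$.

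*Step 5: uniform approximation.* Let $\Pi_t$ be Poisson smoothing, which multiplies the $k$-th Fourier coefficient by $e^{-2|k|t}$. Consider the finite-dimensional space of trigonometric polynomials of degree at most $n$. On it, $\mathcal L_{b_s}=1+sA_\zeta+O(s^2)$, and $\int A_\zeta\,dm(\zeta)$ is the generator of $\Pi_t$ (see Appendix C). By the Lie product formula, $\Pi_t$ is a limit on this space of products of the operators $\mathcal L_{b_s}$.

These operators do not increase the supremum norm, because $\mathcal L_{b_s}1=1$. Approximating $\rho=\mathcal L_G1$ uniformly by trigonometric polynomials, we see that $\Pi_t\rho$ is a uniform limit of densities $\mathcal L_{G'}1$ with $G'\in\mathcal H(f)$. Finally,

$$\|\Pi_t\rho-\nu\|_\infty\le C_t\|\rho-\nu\|_1+\|\Pi_t\nu-\nu\|_\infty.$$

Choose first $t$ small, and then $\rho$ by Step 4. The densities $\nu$ are uniformly dense among continuous probability densities, so (3.4) completes the proof. ∎

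## 4 Kolmogorov–Sinai entropy

The KS-entropy of an expanding covering, and of the interval map below it, is given by Rokhlin's formula

$$h(G)=\int\ln|G'|\,\rho_G\,dm. \tag{4.1}$$

On the maximal hierarchy it is explicit, by Martin's argument [6]. Write (2.3) as $B=p/q$ in lowest terms. The polynomial $p'q-pq'$ is even and has no zeros on the imaginary axis. So it equals $\pm W(y)W(-y)$, where $W$ is real and has its zeros in the left half-plane. On the axis $|B'|=|W/q|^2$. Passing from $z$ to $y$ does not change (4.1), and Poisson's formula gives

$$h(B)=2\ln\left|\frac{W(\sqrt\beta)}{q(\sqrt\beta)}\right|. \tag{4.2}$$

For $\Phi_2(\cdot,\alpha)$ we have $q=y$, $W=\sqrt{\alpha/2}\,(y+1)$ and $\alpha/2=\beta/(1+\beta)$. Then (4.2) gives $\ln\big((1+\sqrt\beta)^2/(1+\beta)\big)$, as in [1].

In [1] the entropy of a composition is a sum of terms, one for each factor. Each term depends on the other factors only through one number. To test this structure in a general hierarchy, we append the factor $M_b(z)=(z-b)/(1-\bar bz)$. By (4.1) and (3.4),

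$$h(G_N)=\ln N+\int\ln|G'|\,dm+O(1/N).$$

Applying this also to $M_b\circ G$, we get

$$\lim_{N\to\infty}\big[h(M_b\circ G_N)-h(G_N)\big]=\int\ln\frac{1-|b|^2}{|1-\bar bz|^2}\,\mathcal L_G1\,dm, \tag{4.3}$$

uniformly for $|b|\le b_0<1$. For a Blaschke product the right side is $\ln\big((1-|b|^2)/|1-\bar b\,G(0)|^2\big)$, so it depends on $G$ only through $G(0)$. In every other case, the proof of Theorem 2 gives the following.

**Corollary.** *Let $f$ be a $C^3$ covering that is not a Blaschke product. Let $\nu$ be any probability measure on the circle, and let $b_0<1$ and $\varepsilon>0$. There is $G\in\mathcal H(f)$ such that, for all $|b|\le b_0$, the map $M_b\circ G$ is expanding and*

$$\left|h(M_b\circ G)-h(G)-\int\ln\frac{1-|b|^2}{|1-\bar bz|^2}\,d\nu\right|<\varepsilon.$$

On the interval $b$ is real, and the right side of (4.3) is $\ln(1-b^2)+2\sum_{k\ge1}m_kb^k/k$. If $f$ is not of Blaschke type, the proof of Theorem 1 shows that the first $r$ coefficients of this sum fill an open set. So in neither setting can the entropy added by one factor be described by a smooth finite-parameter family of functions.

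## 5 Conclusion

Among analytic full-branch maps, the hierarchy of [1] has exactly one maximal enlargement with a finite-parameter family of invariant measures. It consists of the maps (2.3), with measure (3.3) and entropy (4.2). Any other map removes every relation among the moments, and on the circle it makes the invariant densities dense.

It was suggested in [1] that the direct bifurcation is due to the invariant measure. Proposition 1 shows that the exact condition is $\Delta_f<1$. For small $\varepsilon\neq0$, the hierarchy generated by (2.5) bifurcates directly although its invariant densities are dense.

On the interval we have assumed analyticity and do not claim density. It would be interesting to remove that assumption, and to bound the number of factors needed in Theorem 2.

## Appendix

### A Derivation of the formula (3.4)

Take derivatives in the angle variable, and put $L=2\max|G''|/G'^2$. Suppose that $\ln\rho$ has Lipschitz constant $\Lambda$. Treating each inverse branch separately shows that $\ln\mathcal L_{z^N}\rho$ has constant $\Lambda/N$, and that $\ln\mathcal L_G\rho$ has constant $\Lambda/\min G'+L/2$.

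For $N\ge2/\min G'$ the map $G_N$ is therefore expanding, and its FP-operator preserves the set of probability densities whose logarithm is $L$-Lipschitz. This set is compact and convex, so it contains $\rho_{G_N}$.

The density $\mathcal L_{z^N}\rho_{G_N}$ takes the value $1$ somewhere, and its logarithm is $L/N$-Lipschitz. This gives the first bound in (3.4), with $C=\pi L$. Applying the positive operator $\mathcal L_G$ gives the second. Continuity in $G$ follows from compactness and from the uniqueness of the invariant density.

### B Derivation of the formula (3.5)

We may assume $n\ge2$. For $\epsilon>0$, the map $g_\epsilon(y)=y+\epsilon/y$ is $\Phi_2(\cdot,1)$ composed on both sides with maps $S_\alpha$. Expanding at infinity,

$$g_{\epsilon_p}\circ\cdots\circ g_{\epsilon_1}(y)=y+\sum_{k\ge1}\kappa_k(\epsilon)\,y^{1-2k},$$

where $\kappa_k$ is a real homogeneous polynomial of degree $k$.

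Truncated at $k=n$, all complex series of this form make up a connected algebraic group $\Gamma$. Its Lie algebra has the basis $e_k=y^{1-2k}\partial_y$, with $[e_k,e_l]=2(k-l)e_{k+l}$.

Let $Z_p$ be the Zariski closure in $\Gamma$ of the compositions of length $p$. These varieties are irreducible, and they increase with $p$ because $g_0$ is the identity. So they equal one variety $Z$ for large $p$, and $Z$ is closed under composition. For $g\in Z$, a comparison of dimensions gives $gZ=Z$. Hence $Z$ is a subgroup.

For $p=2$ we have $(\kappa_1,\kappa_2)=(\epsilon_1+\epsilon_2,\,-\epsilon_1\epsilon_2)$, so $Z$ projects onto the first two coordinates. Its Lie algebra therefore contains elements with leading terms $e_1$ and $e_2$. Their brackets have leading terms proportional to $e_3,\dots,e_n$. Thus $Z=\Gamma$.

It follows that, for large $p$, the map $\epsilon\mapsto(\kappa_1,\dots,\kappa_n)$ has rank $n$ on a non-empty Zariski open set. In particular it has rank $n$ at a point with all $\epsilon_i>0$. Let $\epsilon(\kappa)$ be a local analytic right inverse there, and let $G_{\delta,\kappa}$ be the composition with parameters $\delta\epsilon(\kappa)$. Its series converges for $|y|^2>C\delta$, and homogeneity gives (3.5).

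### C Derivation of the formula (3.10)

We treat $b_s$ first. Let $\rho$ be a real trigonometric polynomial of degree at most $n$. Since $b_s(0)=0$, the moments $\int b_s^k\rho\,dm$ vanish for $k>n$. For $k\le n$ they are polynomials in the Taylor coefficients of $b_s$. Coefficient by coefficient,

$$b_s(z)=z\Big(1-2s\,\frac{\zeta+z}{\zeta-z}\Big)+O(s^2).$$

Hence

$$\mathcal L_{b_s}\rho=\rho+sA_\zeta\rho+O(s^2), \tag{C.1}$$

where $A_\zeta\rho$ has degree at most $n$ and is continuous in $\zeta$. The mean of $(\zeta+z)/(\zeta-z)$ over $\zeta$ is $1$, so $\int A_\zeta\,dm(\zeta)$ multiplies the $k$-th Fourier coefficient by $-2|k|$.

Next we treat $F_s$. Write $\rho\,dm=\varrho(u)\,du$ in the coordinate $z=\zeta c(u)$. Then $\varrho$ is bounded, $\varrho(0)=\rho(\zeta)/\pi$ and $|\varrho'(u)|\le C/(1+|u|)$. Directly from (3.7),

$$\begin{aligned}&\mathcal L_{F_s}\varrho(sv)-\varrho(sv)-\varrho(0)\big(\psi_F(v)-1\big)\\&\qquad=\sum_{F(u)=v}\frac{\varrho(su)-\varrho(sv)}{F'(u)}+\big(\varrho(sv)-\varrho(0)\big)\big(\psi_F(v)-1\big).\end{aligned}$$

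The last term tends to zero in $L^1(dv)$ by dominated convergence. The $L^1(dv)$ norm of the sum is at most

$$\int\big|\varrho(su)-\varrho(sF(u))\big|\,du.$$

Choose $V$ so that $|F(u)-u|\le C/|u|\le|u|/2$ for $|u|>V$. The integral over $|u|\le V$ tends to zero by dominated convergence. The rest is at most

$$C's\int_V^\infty\frac{du}{u(1+su)}=O\big(s\ln(1/s)\big).$$

Returning to the variable $u=sv$, we obtain

$$\mathcal L_{F_s}\varrho(u)=\varrho(u)+\frac{\rho(\zeta)}\pi\big(\psi_F(u/s)-1\big)+o(s)\quad\text{in }L^1(du). \tag{C.2}$$

Now apply $\mathcal L_{b_s}$ to (C.2). The first term gives (C.1), and the error remains $o(s)$. By (3.9), the second term gives $s\rho(\zeta)/\pi$ times the image of $(\psi_F-1)\,dv$ under $v\mapsto-\zeta c(sv)c(v)$. These maps converge to $-\zeta c(v)$ in $C^1$ on compact sets. Since $\psi_F-1$ is continuous and integrable, the image converges in $L^1$ to $\chi_F(\bar\zeta w)\,dm$. This proves (3.10).
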